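\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{quess}[teo]{Questions}
\newtheorem{remark}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}^3}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Dim}{{\it Proof.\ }}
\newcommand{\cvd}{\hfill$\Box$\medskip}

\title[Oertel's question for fibred faces]{Traps in branched surfaces and Oertel's question for fibred faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oertel asked in 1986 whether a face of the Thurston ball can be spanned by a single taut branched surface. For fibred faces of closed hyperbolic $3$-manifolds, Mosher and Landry gave positive answers under additional hypotheses, which hold in particular when $b_1\leq 3$. We show that the general answer is negative, and that every closed hyperbolic $3$-manifold has a finite cover with a fibred face that no taut branched surface spans. The obstruction is an integer, computed at infinity in the covering space associated to a closed curve. We give a homological condition on a singular orbit of the suspension flow which forces this integer to be non zero. Finally we construct examples with $b_1=4$, and fibred faces that require arbitrarily many taut branched surfaces.
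\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this paper is to decide whether all the fibres over a fibred face of the Thurston ball can be carried by one taut branched surface. This is the fibred case of a question of Oertel \cite{Oe}. The answer is negative, and counterexamples occur among the finite covers of every closed hyperbolic $3$-manifold.

The method resembles the ``holographic'' approach of Baseilhac and Benedetti \cite[Section 5]{BB}. Here is an outline.

\smallskip

$\bullet$ In \cite{BB}, a system of co-orientations of the $2$-faces of a triangulation is studied through its trace on the boundary of the manifold, which is a vector field with isolated zeros. Taut systems produce no zero of index $1$, that is, no source and no pit. Such zeros are created by the ``bump'' moves, and never by the non ambiguous ones. So an integer computed on the boundary restricts what can happen inside.

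\smallskip

$\bullet$ A closed hyperbolic manifold has no boundary, but its covering space associated to a closed curve is an open solid torus. Three co-oriented surfaces running along the curve can define an {\it index} at the end of this solid torus.

\smallskip

$\bullet$ If the index is not zero, then in any position the surfaces enclose a {\it trap}: a bounded region that positive transversals can enter but not leave, or leave but not enter. A taut branched surface has no traps.

\smallskip

$\bullet$ Along a singular orbit of a pseudo-Anosov flow, the homology classes of the surfaces can force a non zero index. Finite covers have enough homology for this to happen.

\subsection{On Oertel's question}
Let $M$ be a closed, connected, oriented hyperbolic $3$-manifold. We identify $H_2(M;\R)$ with $H^1(M;\R)$. A co-oriented branched surface $B\subset M$ is {\it taut} if every non empty surface that it carries is homologically non trivial and minimizes the Thurston norm in its class. The non negative weight systems on $B$ determine a closed rational polyhedral cone $C(B)\subset H^1(M;\R)$. We say that $B$ {\it spans} a face $\sigma$ of the Thurston ball if $C(B)$ contains the cone over $\sigma$. It makes no difference whether we take the open or the closed cone.

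Oertel asked whether every face is spanned by a taut branched surface. Sterba-Boatwright \cite{SB} found a closed atoroidal counterexample, but the question remained open for {\it fibred} faces. There are good reasons to expect a positive answer in that case. By Fried \cite{F1}, a single flow is transverse to all the fibres. After the singular orbits of this flow are removed, Agol's veering triangulation \cite{A1} is layered for all of them (see \cite[Theorem 1.2]{BB} for this formulation). For closed manifolds, Mosher \cite{Mo} constructed a spanning taut branched surface under a hypothesis on the singular orbits. Landry \cite{La} weakened this hypothesis, and his result covers every fibred face when $b_1(M)\leq 3$. As far as we know, no fibred counterexample was known.

\begin{teo}\label{virtual}
Let $\sigma$ be a fibred face of a closed oriented hyperbolic $3$-manifold $M$. There is a finite cover $M'\to M$ such that the fibred face of $M'$ whose cone contains the pull-back of $\sigma$ is not spanned by any taut branched surface.
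\end{teo}

By the virtual fibering theorem \cite{A2}, it follows that {\it every} closed hyperbolic $3$-manifold has a finite cover with such a face. The proof gives no control on Betti numbers. This is provided by a direct construction.

\begin{teo}\label{examples}
For every $n\geq 3$ there is a closed oriented hyperbolic $3$-manifold $M$ with $b_1(M)=n+1$, a fibred face $\sigma$, and $n$ integral classes in the closed cone over $\sigma$, such that $C(B)$ contains at most two of these classes for every taut branched surface $B$. Hence at least $n/2$ taut branched surfaces are needed to carry all the fibres over $\sigma$.
\end{teo}

For $n=3$ we get counterexamples with $b_1=4$. So Landry's bound is sharp.

\subsection{On singular orbits}\label{on-sing}
Let $\sigma$ be a fibred face, $\Cc$ the closed cone over it, and $\varphi$ the associated pseudo-Anosov suspension flow. The group $G=\pi_1(M)$ acts on the plane $\Oo$ of orbits of the lifted flow, preserving its stable and unstable foliations. Since the fibres are closed, these foliations have a singular point $x$. Denote its prongs, in cyclic order, by
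$$s_1,u_1,s_2,u_2,\dots,s_k,u_k\ ,\qquad k\geq 3,$$
where the $s_i$ are stable and the $u_j$ are unstable. Let $\gamma\in G$ be a positive power of the singular orbit that fixes $x$ and all its prongs.

\begin{defi}{\rm A {\it diagonal} at $x$ is a pair $(s,u)$ formed by a stable and an unstable prong which are not adjacent. A {\it connection} from $u$ to $s$ is an element $\alpha\in G$ such that $u$ crosses $\alpha s$ at a regular point. An integral class $\eta\in\Cc$ {\it blocks} the diagonal $(s,u)$ if $\eta(\gamma)=0$ and $\eta(\alpha)<0$ for some connection $\alpha$ from $u$ to $s$.}
\end{defi}

A connection records an orbit that leaves the singular orbit along $u$ and returns along $s$. An orbit that arrives close to $s$ can only leave along an adjacent prong. This is why a class can be negative on a connection and still non negative on all closed orbits.

\begin{teo}\label{criterion}
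If every diagonal at some singular point is blocked by some class, then no taut branched surface spans $\sigma$.
\end{teo}

The index is defined in Section \ref{HOLO}, and Theorem \ref{criterion} is proved in Section \ref{SING}. In Section \ref{COVER} we deduce Theorem \ref{virtual}. Theorem \ref{examples} is proved in Section \ref{EXAMPLES}, which depends only on Sections \ref{GEN} and \ref{HOLO}.

Our point of view resembles that of \cite{BB}, and none of the proofs relies on its theorems. We owe some ideas to earlier work. Surfaces that run along singular orbits are the subject of Mosher's theory of almost transversality \cite{Mo}, developed further in \cite{La,LMT}. The examples of Section \ref{EXAMPLES} are in the spirit of \cite{SB}, and the distance estimate used there follows the method of Hartshorn \cite{Ha}. Faces of the cone of closed orbits in finite covers were studied by Liu \cite{Liu}; in Lemma \ref{extremal} we need to prescribe the orbits that lie on such a face.

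We do not claim that the condition of Theorem \ref{criterion} is necessary, and we leave the following open.

\begin{quess}{\rm (1) Can the fibred faces spanned by a taut branched surface be characterized in terms of connections? (2) When $b_1$ is fixed, is there a bound on the number of taut branched surfaces needed to cover a fibred face?}
\end{quess}

\section{Generalities on taut branched surfaces}\label{GEN}

Unless otherwise stated, surfaces in $M$ are closed, embedded and co-oriented. A non empty surface is {\it taut} if it minimizes the norm in its class and no non empty union of its components is null-homologous. Its components are then incompressible, of genus at least $2$. We use three results of Thurston \cite{Th1}.
\begin{itemize}
\item[(T1)] A surface in an integral class $ma$, $m\geq 1$, is a disjoint union of $m$ surfaces in the class $a$.
\item[(T2)] The classes of non singular closed $1$-forms are the points of the open cones over the fibred faces.
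\item[(T3)] A taut surface whose class lies in one of these open cones is a union of parallel fibres.
\end{itemize}

The fibred neighbourhood $N(B)$ of a branched surface is foliated by oriented intervals, the {\it ties}. A surface is {\it carried} by $B$ if it lies in the interior of $N(B)$ and crosses the ties positively. Every non zero integral class of $C(B)$ has a positive multiple represented by a carried surface. If $B$ is taut, then all non empty carried surfaces are taut.

We call {\it regions} the components of $M\setminus N(B)$. A {\it transversal} is an oriented curve that meets $N(B)$ along ties, run in the positive direction. A tie is {\it generic} if it lies over the interior of a sector of $B$.

\begin{lem}\label{transversal}
If $B$ is taut, every generic tie lies on a closed transversal.
\end{lem}
\Dim Let the tie go from the region $X$ to the region $X'$. Let $U$ be the set of regions that can be reached from $X'$ by a transversal. The jumps of the characteristic function of $U$ across the sectors are non negative, and they satisfy the branch equations. If $X\notin U$, they define a non empty null-homologous carried surface, which is impossible.\cvd

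\begin{lem}\label{annuli}
Let $B$ be taut, and let $\Cc$ be the closed cone over a fibred face. Assume that $C(B)$ meets ${\rm Int}(\Cc)$ and contains a non zero integral class $\eta\in\Cc$. Then $B$ carries two surfaces $\Sigma$ and $F$ such that:
\begin{enumerate}
\item $[\Sigma]$ is a positive multiple of $\eta$;
\item $F$ is a union of parallel fibres, and $[F]\in{\rm Int}(\Cc)$;
\item $\Sigma$ is the union of a subsurface of $F$ and of disjoint incompressible annuli, which are vertical for some product structure on $M$ cut along $F$.
\end{enumerate}
\end{lem}
\Dim Take a carried surface $F_0$ with class in ${\rm Int}(\Cc)$. Take a carried surface $\Sigma$ as in (1), transverse to $F_0$, with the least number of intersection curves.

Suppose that one of these curves is trivial in $M$. Then there is an innermost disk $E\subset F_0$, and $\partial E$ bounds a disk $E'\subset \Sigma$. Project a neighbourhood of $\partial E$ along the ties. If $E$ and $E'$ project to opposite sides of the curve, then $E\cup E'$ is a carried sphere, which is impossible. Otherwise $(\Sigma\setminus E')\cup E$ is carried and homologous to $\Sigma$. After a small push along the ties it has fewer intersection curves. So all the curves are essential.

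Let $F$ be the oriented cut-and-paste sum of $\Sigma$ and $F_0$. It is carried, hence taut, and its class lies in ${\rm Int}(\Cc)$. So (2) follows from (T3). Near a double curve $c$, write $\Sigma$ and $F_0$ as $c\times\{y=v\}$ and $c\times\{y=-v\}$, where $y$ is the coordinate along the ties. We can take $F=c\times\{y=\pm\max(|v|,\varepsilon)\}$. Then $\Sigma\setminus F$ consists of one annulus $\{y=v,\ |v|<\varepsilon\}$ for each double curve. It joins the positive side of $F$ to the negative side. Disjoint incompressible annuli that join the two ends of a product are vertical for a suitable product structure \cite{Wa}.\cvd

\section{The holographic obstruction}\label{HOLO}

Let $B$ be a taut branched surface and $V\to M$ a connected covering. We lift the metric, the ties and the regions to $V$.

\begin{defi}{\rm A closed set $A\subset V$ is {\it absorbing} if its frontier lies in the interior of the preimage of $N(B)$, and every tie that meets $A$ remains in $A$ from that point on.}
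\end{defi}

For example, a domain is absorbing if it is bounded by pieces of lifts of carried surfaces, all co-oriented towards it. Finite unions and intersections of absorbing sets are absorbing.

\begin{lem}[No traps]\label{trap}
If $A$ is absorbing, non empty and different from $V$, then neither $A$ nor $V\setminus A$ is relatively compact.
\end{lem}
\Dim Every region of $V$ lies either in $A$ or in $V\setminus A$. By following ties forwards we see that $A$ contains a region, and by following them backwards that $V\setminus A$ contains one. Since $V$ is connected, some generic tie joins a region of $V\setminus A$ to a region of $A$.

By Lemma \ref{transversal}, this tie lies on a lift $c:\R\to V$ of a closed transversal, run infinitely many times. The curve $c$ cannot leave $A$. So it lies in $V\setminus A$ before the tie, and in $A$ after it. Hence $c$ is not periodic, and it is a proper map.\cvd

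{\bf The index.} A triple $(A_1,A_2,A_3)$ of closed subsets of $V$ is {\it balanced} at a point $p$ if $p$ belongs to exactly one or two of them. Put $\delta_a(p)=\min(d(p,A_a),1)$. At balanced points,
$$\Phi=\frac{(\delta_1,\delta_2,\delta_3)}{\delta_1+\delta_2+\delta_3}$$
is a continuous map to the boundary of the standard triangle. The {\it index} of the triple along a loop of balanced points is the degree of $\Phi$ on that loop. If the loop is made of three consecutive arcs contained in $A_1$, $A_2$ and $A_3$ respectively, then the index is $\pm1$.

\begin{prop}\label{index}
Assume that $V$ is not compact. Let $A_1,A_2,A_3$ be absorbing sets that are balanced outside a compact set $K$. Then their index is zero along every loop of $V\setminus K$ that is null-homotopic in $V$.
\end{prop}
\Dim By Lemma \ref{trap}, the compact absorbing set $A_1\cap A_2\cap A_3$ is empty, and $A_1\cup A_2\cup A_3=V$. So $\Phi$ is defined on the whole of $V$.\cvd

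\begin{remark}{\rm The model is given by three half-planes of $\R^2$ whose inward normals add up to zero. In general position they either share a triangle or all miss a triangle. A vector field transverse to the three boundary lines then has a pit or a source in the triangle, as in the bump moves of \cite{BB}. Proposition \ref{index} detects this from far away.}
\end{remark}

\section{Blocked diagonals}\label{SING}

\subsection{The orbit space}\label{orbit}
We keep the notations of Section \ref{on-sing}. The following results are due to Fried \cite{F1,F2}.
\begin{itemize}
\item[(F1)] Every integral class of ${\rm Int}(\Cc)$ is dual to a cross-section of $\varphi$. The return map is pseudo-Anosov, and its foliations are cut out by those of $\varphi$.
\item[(F2)] $\Cc$ is the set of classes that are non negative on all closed orbits, and finitely many closed orbits suffice to define it.
\end{itemize}

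A cross-section with class $t$ identifies $\Hy$ with $\Oo\times\R$, in such a way that the flow is vertical and $g(p,r)=(gp,r+t(g))$ for $g\in G$. It also identifies $\Oo$ with the universal cover of a fibre. So $\Oo$ gets a singular flat metric and a circle at infinity. The orbits are uniform quasi-geodesics, because the flow has bounded speed and the coordinate $r$ is coarsely Lipschitz.

We use some standard facts on pseudo-Anosov maps (see \cite{CB,Th2}). A stable and an unstable leaf of $\Oo$ meet at most once, and no leaf contains two singular points. Two orbits that stay at bounded distance in the future (resp. past) lie on the same stable (resp. unstable) leaf. The rays of the foliations converge at infinity, and stable and unstable rays have distinct endpoints. These endpoints are not fixed by any non trivial element of the fibre group. We denote a prong and its endpoint by the same letter, and we write $]a,b[$ and $[a,b]$ for the positively oriented open and closed arcs of the circle.

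The element $\gamma^{-1}$ acts on $\Oo$ as a lift of a positive power of the monodromy. On the circle, $u_j$ is an attracting fixed point with basin $]s_j,s_{j+1}[$, and $s_i$ is a repelling one with basin $]u_{i-1},u_i[$. These points are also attracting and repelling in the closed disk, for any homeomorphism of $\Oo$ at bounded distance from $\gamma^{-1}$. Indeed, the stable leaves crossing $u_j$ cut off a basis of neighbourhoods of its endpoint, and $\gamma^{-1}$ multiplies their transverse distance from $x$ by a constant greater than $1$. Far from $x$, a bounded perturbation cannot compensate for this. The same holds for $s_i$ and $\gamma$.

Let $\Ss(s_i)$ be the closed half-plane bounded by $u_{i-1}\cup u_i$ that contains $s_i$. Let $\Ss(u_j)$ be the closed half-plane bounded by $s_j\cup s_{j+1}$ that contains $u_j$. Each of these two families covers $\Oo$. The pair $(s_i,u_j)$ is a diagonal when $j\notin\{i-1,i\}$, and then $\Ss(s_i)$ and $\Ss(u_j)$ have disjoint interiors. In the open solid torus $V=\Hy/\langle\gamma\rangle$, we write $\hat\Ss(\cdot)$ for the image of $\Ss(\cdot)\times\R$.

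\subsection{From blocking classes to absorbing sets}

\begin{prop}\label{absorb}
Let $B$ be taut. Assume that $C(B)$ meets ${\rm Int}(\Cc)$ and contains a class $\eta$ that blocks $(s_i,u_j)$. After replacing $\gamma$ by a positive power, there is an absorbing set $A\subset V$ which, outside a compact set, contains $\hat\Ss(s_i)$ and is disjoint from $\hat\Ss(u_j)$.
\end{prop}
\Dim We prove this for the $r$-neighbourhoods of $\hat\Ss(s_i)$ and $\hat\Ss(u_j)$, for every $r$, with a compact set depending on $r$. In this form the statement is not affected by an isotopy of $B$.

Take $\Sigma$ and $F$ as in Lemma \ref{annuli}, and replace $\eta$ by $[\Sigma]$. By (F1) we can assume that $F$ is a cross-section, and we use it to define $t$ and the circle at infinity. Let $\alpha$ be a connection from $u_j$ to $s_i$ with $\eta(\alpha)<0$. Multiplying $\alpha$ by a power of $\gamma$, we can assume that $t(\alpha)\geq0$.

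\smallskip

{\it Heights.} The planes over $F$ cut $\Hy$ into slabs $M_n$, $n\in\Z$. The product structure of Lemma \ref{annuli} gives a second family of vertical lines in $\Hy$. We label them by their intersection with the bottom of $M_0$, and so identify each slab with $\Oo\times[0,1]$. On each slab these coordinates differ from the former ones by a bounded amount. In the rest of the proof, $G$ acts on $\Oo$ through the new vertical lines. Each element moves by a bounded distance from its former action, so the dynamics at infinity is as described above.

Let $h:\Hy\to\Z$ be locally constant off the preimage of $\Sigma$, and increase by $1$ across it. On this preimage we give $h$ the larger of the two neighbouring values. In the interior of $M_n$, the function $h$ reduces to a function $h_n$ on $\Oo$. It jumps along a locally finite family of disjoint lines, which cover essential closed curves of $F$. We have
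\begin{equation}\label{heights}
h_{n+1}\geq h_n\ ,\qquad h_{n+t(g)}(gp)=h_n(p)+\eta(g).
\end{equation}

\smallskip

{\it Two paths.} Put $u'_l=\alpha^{-1}u_l$ and $s'_l=\alpha^{-1}s_l$. The prong $u'_j$ crosses $s_i$. So each of the lines $s_{i-1}\cup s_i$ and $s_i\cup s_{i+1}$ crosses exactly once each of the lines $u'_{j-1}\cup u'_j$ and $u'_j\cup u'_{j+1}$. It follows that, up to a reflection, the endpoints occur in the cyclic order
$$s_{i-1},\ u'_j,\ s_i,\ u'_{j+1},\ u'_{j-1},\ s_{i+1}.$$
Hence the four arcs
$$]s_{i-1},s_i[\ ,\quad ]u'_j,u'_{j+1}[\ ,\quad ]s_i,s_{i+1}[\ ,\quad ]u'_{j-1},u'_j[$$
cover the circle in this order. In the closed disk, the first and third lie in the basins of $u_{i-1}$ and $u_i$ for $\gamma^{-1}$. The second and fourth lie in the basins of $s'_{j+1}$ and $s'_j$ for $\alpha^{-1}\gamma\alpha$. These basins are open. So there is a large quadrilateral in $\Oo$, in general position, whose four sides lie in the four basins.

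Let $c$ be the largest integer such that a path $I$ of the quadrilateral joins the first and third sides within $\{h_0\geq c\}$. By planar duality, a path $J'$ joins the other two sides within $\{h_0\leq c\}$. Put $J=\alpha J'$. By \eqref{heights}, on $J$ we have
$$h_0\leq h_{t(\alpha)}\leq c+\eta(\alpha)<c.$$
As $n\to+\infty$, the endpoints of $\gamma^{-n}I$ converge to $u_{i-1}$ and $u_i$, and those of $\gamma^nJ$ converge to $s_j$ and $s_{j+1}$.

\smallskip

{\it Half-planes.} Put $Z_n=\{h_n\geq c\}$ and $q=t(\gamma)$. The closed sets $Z_n$ increase with $n$, and $Z_{n+q}=\gamma Z_n$ because $\eta(\gamma)=0$. In particular $\gamma^{-1}Z_0\subset Z_0$, so $\gamma^{-n}I\subset Z_0$ for all $n\geq0$.

The components of $Z_0$ are bounded by uniform quasi-geodesics, so they are uniformly quasi-convex. Hence the components that contain the paths $\gamma^{-n}I$ all meet a fixed compact set, and two of them coincide. After replacing $\gamma$ by a power, we get a component $P_0$ of $Z_0$ such that $\gamma^{-1}P_0\subset P_0$, and whose closure contains $u_{i-1}$ and $u_i$. In the same way, after taking a further power, we get a component $Q_0$ of $\Oo\setminus Z_0$ such that $\gamma Q_0\subset Q_0$, and whose closure contains $s_j$ and $s_{j+1}$.

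Hence $P_0$ belongs to an increasing sequence of components $P_n$ of $Z_n$ with $P_{n+q}=\gamma P_n$. Similarly $Q_0$ belongs to a decreasing sequence of components $Q_n$ of $\Oo\setminus Z_n$ with $Q_{n+q}=\gamma Q_n$. Let $C_n$ be the component of $\Oo\setminus P_n$ that contains $Q_n$. It is an open half-plane, and
$$C_{n+1}\subset C_n\ ,\qquad C_{n+q}=\gamma C_n.$$
The endpoints of the line $\partial C_n$ are fixed by a non trivial element of the fibre group, so they are not endpoints of prongs. They separate $\{s_j,s_{j+1}\}$ from $\{u_{i-1},u_i\}$. Since $j\notin\{i-1,i\}$, we conclude that
\begin{equation}\label{margin}
C_n \text{ contains a neighbourhood of } [s_j,s_{j+1}] \text{ and misses one of } [u_{i-1},u_i].
\end{equation}

\smallskip

{\it The absorbing set.} Consider the closed $\gamma$-invariant subset of $\Hy$ whose part in $M_n$ is $(\Oo\setminus C_n)\times[0,1]$. Let $A$ be its image in $V$. Its frontier has two kinds of pieces. Some lie over $F$, and $A$ is on their positive side because the $C_n$ decrease. The others are the strips $\partial C_n\times[0,1]$, which lie over the annuli of $\Sigma$. The set $A$ is on their positive side because $\partial C_n\subset\partial P_n$. So $A$ is absorbing.

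Finally, take a sequence that leaves every compact set of $V$ and stays within distance $r$ of $\hat\Ss(s_i)$. Lift it to $M_0\cup\dots\cup M_{q-1}$. Its projection to $\Oo$ accumulates only on $[u_{i-1},u_i]$. By \eqref{margin}, the sequence eventually lies in $A$. The same argument applies to $\hat\Ss(u_j)$ and $V\setminus A$.\cvd

\subsection{Proof of Theorem \ref{criterion}}
Suppose that a taut branched surface $B$ spans $\sigma$. For each diagonal $(s_i,u_j)$, Proposition \ref{absorb} gives an absorbing set $A_{ij}$. We can use the same power of $\gamma$ for all of them. Put
$$A_i=\bigcap_{j\notin\{i-1,i\}}A_{ij}.$$
Outside a compact subset of $V$, the set $A_i$ contains $\hat\Ss(s_i)$, so the $A_i$ cover. Also, a point of $\hat\Ss(u_j)$ can only belong to $A_j$ and $A_{j+1}$. Hence the triple $(A_1,A_2,A_3\cup\dots\cup A_k)$ is balanced outside a compact set.

Take a large circle centred at $x$ in $\Oo\times\{0\}$. Its image in $V$ is null-homotopic and avoids this compact set. The prongs $u_k,u_1,u_2$ cut it into three arcs, one in each set of the triple. So the index is $\pm1$, which contradicts Proposition \ref{index}.\cvd

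\section{Finite covers}\label{COVER}

In this section we prove Theorem \ref{virtual}. We fix a cross-section with class $t$, a singular point $x$ and an element $\gamma$ as above. Put $\ell=\{x\}\times\R\subset\Hy$, and choose $o\in\ell$. We denote by $W^s(\cdot)$ and $W^u(\cdot)$ the full stable and unstable leaves in $\Oo$.

We need two deep results.
\begin{itemize}
\item[(KM)] Any two points of $\partial\Hy$ are separated by the limit set of a quasi-Fuchsian surface subgroup of $G$ (Kahn and Markovic \cite{KM}; see \cite{BW} for this form).
\item[(A)] Every finitely generated subgroup of $G$ is separable (Agol \cite{A2}).
\end{itemize}

\subsection{A graph of connections}

\begin{lem}\label{oneway}
For every diagonal $d=(s,u)$ there is a connection $\alpha_d$ from $u$ to $s$ such that $W^s(x)\cap W^u(\alpha_dx)=\emptyset$.
\end{lem}
\Dim The prongs project to dense rays of the fibre. So there are connections $\alpha$ such that the point $z=u\cap\alpha s$ is arbitrarily far from both $x$ and $\alpha x$. Suppose that $W^s(x)$ meets $W^u(\alpha x)$ at a point $z'$. Then $x,z,\alpha x,z'$ are the corners of an embedded quadrilateral with sides on leaves. By the Gauss--Bonnet formula it is a Euclidean rectangle with no singular point inside. Since the fibre is compact, the two sides of such a rectangle cannot both be long.\cvd

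Let $m$ be the number of diagonals. For each diagonal $d$, fix a path $c_d$ from $o$ to $\alpha_do$. By (KM), choose a quasi-Fuchsian group $\Pi<G$ whose limit set separates the endpoints of $\ell$. We can assume that $\Pi$ preserves the two complementary disks. Let $W\subset\Hy$ be a properly embedded $\Pi$-invariant plane with compact quotient, and fix a path $c_0$ from $o$ to $W$.

Given an integer $L$ and a finite index subgroup $\Pi'<\Pi$, we build a finite complex $Y$ and a map $Y\to M$ as follows.
\begin{itemize}
\item Start with the circle $\ell/\langle\gamma^N\rangle$, where $N=4mL$. Mark on it the $4m$ points $\gamma^{lL}o$, $l\in\Z/4m$. They all map to the same point of $M$.
\item Group the $2m$ even points into $m$ pairs, one for each diagonal $d$. Join the two points of a pair by an oriented {\it chord}, mapped to $M$ as $c_d$. This gives a graph $K$.
\item At each odd point attach a copy of the closed surface $W/\Pi'$, by an arc mapped as $c_0$.
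\end{itemize}

The universal cover $\tilde Y$ maps to $\Hy$. It is a tree of pieces, which are translates of $\ell$ and of $W$. We call the latter {\it walls}. We call {\it cores} the components of the preimage of $K$.

Two adjacent pieces are quasi-convex and have disjoint limit sets. Up to the action of $G$, there are finitely many such pairs, and they do not depend on $L$ or $\Pi'$. The attaching points on each piece are as far apart as we wish, if $L$ is large and $\Pi'$ is deep enough in the residually finite group $\Pi$. So the local-to-global principle for quasi-geodesics applies, as in the usual combination theorems \cite{Gi}. It gives the following.

\smallskip

{\it For $L$ large and $\Pi'$ deep, every reduced path of $\tilde Y$, with its arcs in the walls replaced by geodesics, maps to a quasi-geodesic of $\Hy$. The constants do not depend on $L$ or $\Pi'$.}

\smallskip

In particular $\pi_1(Y)$ injects in $G$. By the Morse lemma there is a constant $D$, independent of $L$ and $\Pi'$, such that every orbit segment or orbit is at Hausdorff distance less than $D$ from such a path with the same endpoints.

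Put $H=\pi_1(K)<G$, and let $\tilde K$ be the core stabilized by $H$. The group $H$ contains $\gamma^N$. A loop that crosses only the chord $d=(s,u)$, once and forwards, gives an element $\beta_d\in H$ of the form $\gamma^a\alpha_d\gamma^b$. This is again a connection from $u$ to $s$.

Let $\chi_d\in H^1(H;\Z)$ be given by the cochain with value $-1$ on the chord $d$, value $+1$ on the other chords, and value $0$ on the circle. Thus
\begin{equation}\label{chi}
\chi_d(\gamma^N)=0\ ,\qquad \chi_d(\beta_d)=-1.
\end{equation}

\begin{lem}\label{legal}
If $L$ is large, then $\chi_d(g)\geq0$ for every $g\in H$ that represents a closed orbit of $\varphi$, run in the positive direction.
\end{lem}
\Dim Represent $g$ by a cyclically reduced loop in $K$. We can assume that it crosses some chord. Then it alternates between chords and arcs of the circle, and each arc has at least $2L$ periods. The $g$-invariant orbit follows a lift of this loop at bounded distance. The coordinate $r$ increases along the orbit, so for $L$ large all the arcs are run in the positive direction.

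Consider one passage through a chord $e=(s,u)$. After a translation, the orbit follows $\ell$ for a long time, passes near $o$, and then follows $\alpha_e^{\pm1}\ell$ for a long time. The sign is the direction in which the chord is crossed. As $L\to\infty$, such orbits can only accumulate on points of $W^u(x)\cap W^s(\alpha_e^{\pm1}x)$.

For the sign $-$, this set is empty by Lemma \ref{oneway}. For the sign $+$, it is the single point $u\cap\alpha_es$, which is interior to both $\Ss(u)$ and $\alpha_e\Ss(s)$. So for $L$ large every chord is crossed forwards, and at each passage the orbit lies in the interior of these two half-planes.

If a chord $(s,u)$ were followed by the same chord, then at the line between them the orbit would lie in the interior of both $\Ss(s)$ and $\Ss(u)$. This is impossible for a diagonal. So in the cyclic sequence of chords, every occurrence of $d$ is followed by a different chord.\cvd

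\subsection{Making the graph extremal}

\begin{lem}\label{extremal}
If $L$ is large, there is a finite index subgroup $G'<G$ containing $H$ such that:
\begin{enumerate}
\item the restriction $H^1(G';\Z)\to H^1(H;\Z)$ is onto;
\item some class $\theta\in H^1(G';\Z)$ vanishes on $H$, and is positive on every closed orbit of $\Hy/G'$ that is not conjugate in $G'$ into $H$.
\end{enumerate}
\end{lem}
\Dim Fix $L$. Let $\rho$ be a large number, to be chosen later. By (A) there is a finite index subgroup $G'\supset\pi_1(Y)$ such that the images of $\tilde Y$ and $g\tilde Y$ are more than $\rho$ apart for all $g\in G'\setminus\pi_1(Y)$. From now on we consider the cores and walls of all the copies $g\tilde Y$, $g\in G'/\pi_1(Y)$. If $\Pi'$ is deep enough, the following pairs are more than $\rho$ apart:
\begin{itemize}
\item two distinct cores;
\item a core and a wall that is not attached to it;
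\item two walls that are not attached to a common core.
\end{itemize}
Indeed, within one copy of $\tilde Y$, a reduced path between the members of such a pair crosses some wall from one attaching point to another.

\smallskip

{\it Proof of (1).} Give an integer weight to each odd point of $K$. Every wall $W'$ inherits a weight $w(W')$. It also has a positive side, which contains the forward ends of the lines attached to it. Let $1_{W'}$ be the characteristic function of this side, and put
$$\xi(p,p')=\sum_{W'}w(W')\bigl(1_{W'}(p')-1_{W'}(p)\bigr).$$
The sum is finite and $G'$-invariant. So $g\mapsto\xi(p,gp)$ is a class $\xi\in H^1(G';\Z)$.

The only walls that meet $\tilde K$ are those attached to it. Such a wall meets $\tilde K$ only near its odd point, at a distance bounded independently of $L$, and it separates the two ends of the line through that point. So for $L$ large it separates the even points of the tree $\tilde K$ exactly as the odd point does. Hence $\xi|_H$ is the class of the cochain $w$ on the $2m$ arcs of the circle between even points. The chords are disjoint, so every class of $H^1(K;\Z)$ is represented by such a cochain.

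\smallskip

{\it Proof of (2).} Choose the weights so that $\xi|_H=t|_H$, and put $\theta=t-\xi$. For two points of $\Hy=\Oo\times\R$, put $\theta(p,p')=r(p')-r(p)-\xi(p,p')$. Let $C_1$ be the largest absolute value of a weight.

The function $\theta(o,\cdot)$ is $H$-invariant and locally bounded. So $|\theta(p,p')|\leq C_2$ whenever $p$ and $p'$ lie within distance $D$ of the same core. For $\rho>D$, this bound involves only the walls attached to that core, whose position does not depend on $\Pi'$. Hence $C_1$ and $C_2$ do not depend on $\Pi'$, $\rho$ or $G'$. Let $v$ be a bound for the speed of the flow. We now choose
$$R>\max(4C_1,2C_2)\ ,\qquad \rho>2(D+vR).$$

Let $U$ be the open $D$-neighbourhood of the union of the cores. An orbit segment of duration at most $R$ that avoids $U$ meets at most one wall. Indeed, two walls that it meets would be attached to a common core. The reduced path between the two intersection points would pass through this core, so the segment would enter $U$. Hence, on an orbit segment of duration $T\geq R$ that avoids $U$,
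\begin{equation}\label{gain}
\theta\ \geq\ T-C_1\Bigl(\frac TR+1\Bigr)\ \geq\ \frac T2\ >\ C_2 .
\end{equation}

Consider an orbit that is invariant under some $g\in G'$ with $t(g)>0$. If it avoids $U$, then $\theta(g)>0$ by \eqref{gain}. Otherwise, call {\it excursion} a maximal segment of the orbit outside $U$ with duration at least $R$. If there are no excursions, the orbit stays within $D+vR$ of the cores, hence of a single core. Then $g$ preserves this core, and is conjugate into $H$.

In the remaining case, a period of the orbit alternates between excursions and segments that stay within $D+vR$ of a single core. The endpoints of each of these segments lie within $D$ of that core, so $\theta\geq-C_2$ on it. Together with \eqref{gain}, this gives $\theta(g)>0$.\cvd

\subsection{Proof of Theorem \ref{virtual}}
Take $L$ and $G'$ as in Lemmas \ref{legal} and \ref{extremal}, and put $M'=\Hy/G'$. The lift of $\varphi$ is the flow associated to the fibred face $\sigma'$ in the statement. It has the same orbit space $\Oo$.

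Extend each $\chi_d$ to an integral class of $M'$. On every closed orbit of $M'$, either $\theta>0$, or $\theta=0$ and $\chi_d\geq0$. By (F2) only finitely many closed orbits need to be considered. So for a large integer $\Lambda$ the class
$$\eta_d=\chi_d+\Lambda\theta$$
lies in the closed cone over $\sigma'$. By \eqref{chi}, we have $\eta_d(\gamma^N)=0$ and $\eta_d(\beta_d)=-1$. Thus $\eta_d$ blocks $d$. This holds for every diagonal at $x$, so Theorem \ref{criterion} applies to $\sigma'$.\cvd

\section{Examples}\label{EXAMPLES}

In this section we prove Theorem \ref{examples}. Fix $n\geq3$.

\subsection{The manifolds}
Put $f(z)={\rm Re}(z^3)$ and
$$\Delta=\{z\in\C\ :\ |{\rm Re}(z^3)|\leq1,\ |{\rm Im}(z^3)|\leq1\}.$$
This is a $12$-gon. Six of its sides lie in $\{f=\pm1\}$, and the other six are gradient arcs of $f$. The set $\{f=0\}$ consists of three diameters. They are co-oriented by $\nabla f$, and their unit normals add up to zero.

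For every subset $\tau\subset\{1,\dots,n\}$ with three elements, take a solid torus $V_\tau=\Delta\times S^1$ with core $\gamma_\tau$. Label its three diameters by the elements of $\tau$. For each $i$, take a compact oriented surface $P_i$ of genus one, the $i$-th {\it page}, with two boundary circles for each $\tau\ni i$. Glue $\partial P_i\times[-1,1]$ to the annuli (gradient arc)$\times S^1$ at the ends of the diameters labelled $i$. We match the coordinate of $[-1,1]$ with $f$, and we make the resulting manifold $N$ oriented.

The function $f$ extends to $N$. The page $P_i\times\{0\}$ and the annuli (diameter)$\times S^1$ labelled $i$ form a closed co-oriented surface $S_i$. The manifold $N$ is a regular neighbourhood of $X=S_1\cup\dots\cup S_n$, and the classes $[S_i]$ are a basis of $H_2(N;\Z)$. Moreover $N$ is irreducible, and $\partial N$ consists of two connected incompressible surfaces $R_\pm=\{f=\pm1\}$. Each of them is a union of copies of the pages and of annuli parallel to the $\gamma_\tau$. We call the cores of these annuli the {\it binding curves}.

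Given a diffeomorphism $\mu:R_+\to R_-$ that matches the co-orientations given by $f$, let $M$ be the closed oriented manifold obtained by gluing. It is irreducible, and the image $R$ of $R_\pm$ is incompressible. The sequence of the pair $(M,R)$ gives an exact sequence
\begin{equation}\label{exact}
0\to H_2(N)\to H^1(M)\to H^1(R).
\end{equation}

\smallskip

{\it The choice of $\mu$ in homology.} There is a class $\xi\in H^1(N;\Z)$ with $\xi(\gamma_\tau)=1$ for all $\tau$. Indeed, the two boundary circles of $P_i$ at $V_\tau$ have opposite orientations, so there is no obstruction to extend over the pages. The restrictions of $\xi$ to $R_\pm$ are primitive, so we can choose $\mu$ to match them. Then $\xi$ extends to $M$.

Suppose that some $e\in H^1(M;\R)$ has a restriction to $R$ that is not a multiple of $\xi|_R$. Choose a simple closed curve $c\subset R$ with $\xi(c)=0$ and $e(c)\neq0$. Composing $\mu$ with a Dehn twist along $c$ is a Dehn surgery on $c$. Since $c$ is non zero in $H_1(M;\R)$, its meridian is zero in $H_1(M\setminus c;\R)$. So the surgery replaces $H^1(M;\R)$ by the hyperplane of classes that vanish on $c$.

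After finitely many such steps, \eqref{exact} gives $b_1(M)=n+1$, and $\xi$ is still defined on $M$.

\smallskip

{\it The choice of $\mu$ in the curve graph.} These two properties persist if we compose $\mu$ with an element of the Torelli group of $R$. This group contains pseudo-Anosov elements \cite{Th2}, and they have unbounded orbits in the curve graph \cite{MM}. So we can also make the distance $d(\mu)$ between the binding curves of $R_+$ and those of $R_-$, in the curve graph of $R$, as large as we wish.

\subsection{Taut surfaces}
Put $b=|\chi(S_i)|$, which does not depend on $i$.

\begin{lem}\label{distance}
If $d(\mu)$ is large, every connected incompressible surface $\Sigma\subset M$ with $-b\leq\chi(\Sigma)\leq 0$ is isotopic into $N$.
\end{lem}
\Dim Put $\Sigma$ transverse to $X$. Minimize first the number $p$ of its intersections with the curves $\gamma_\tau$, and then the number of circles in $\Sigma\cap X$. Then all the arcs and circles of $\Sigma$ in the pages are essential.

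View $M$ as the union of a thin neighbourhood $N$ of $X$ and a product $R\times[0,1]$. The surface $\Sigma\cap N$ retracts onto a union of circles and a graph with $p$ vertices of valence $6$. So it has Euler characteristic $-2p$. Its boundary curves are essential in $R_\pm$, because they either lie in a page or cross the pages along essential arcs. So $\Sigma'=\Sigma\cap(R\times[0,1])$ is incompressible and has no disk component. It follows that $2p\leq b$ and $|\chi(\Sigma')|\leq b$. In particular, each curve of $\partial\Sigma'$ meets each binding curve on its side at most $b$ times.

Suppose that a component of $\Sigma'$ joins the two ends of the product. Unless it is a vertical annulus, it is boundary-compressible \cite{Wa}. A boundary compression leaves an incompressible component of larger Euler characteristic that still joins the two ends. Its boundary curves are essential, and are disjoint from the former ones up to isotopy. After at most $b$ steps we reach a vertical annulus. This bounds $d(\mu)$ in terms of $b$.

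So if $d(\mu)$ is large, no component of $\Sigma'$ joins the two ends. Each component is then parallel into one end \cite{Wa}, and $\Sigma$ can be isotoped off $R$.\cvd

We fix $\mu$ as in Lemma \ref{distance}.

\begin{lem}\label{unique}
$M$ is hyperbolic, and every taut surface in the class $[S_i]$ is isotopic to $S_i$.
\end{lem}
\Dim Let a closed incompressible surface in $N$ meet the annuli $\partial P_j\times[-1,1]$ minimally. Then it is a union of parallel copies of pages and of annuli in the $V_\tau$, and it contains at least one page. In particular it is not a torus. By Lemma \ref{distance}, the Haken manifold $M$ is atoroidal, so it is hyperbolic by Thurston's theorem.

A taut surface $\Sigma$ in the class $[S_i]$ has $|\chi(\Sigma)|\leq b$. So each of its components can be isotoped to the above form. By \eqref{exact}, the algebraic number of copies of $P_i$ in $\Sigma$ is $1$. Since $|\chi(P_i)|=b$, there is exactly one page in all. In each $V_\tau$ with $i\in\tau$, the two boundary circles of this page are joined by an incompressible annulus, which is unique up to isotopy.\cvd

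\subsection{The fibred face}

\begin{lem}\label{face}
The classes $[S_1],\dots,[S_n]$ lie in the closed cone over one fibred face $\sigma$.
\end{lem}
\Dim We define a non singular vector field $v$ on $M$. On $P_i\times[-1,1]$ it is the unit field along the intervals. On $V_\tau$ it is a positive multiple of $\nabla f$ plus $\beta\,\partial_\vartheta$. Here $\vartheta$ is the coordinate of $S^1$, and $\beta\geq0$ is a bump function supported near $\gamma_\tau$ and positive on it. The field $v$ is positively transverse to $R$. It is also positively transverse to each $S_i$, except along the closed orbits $\gamma_\tau$.

Represent $\xi$ by a closed form that equals $d\vartheta$ near the $\gamma_\tau$. An orbit segment between two consecutive crossings of $R$ spends a bounded time away from the $\gamma_\tau$. So the integral of $\xi$ along it is at least $-C$, for some constant $C>0$.

An ergodic invariant probability measure is either supported on some $\gamma_\tau$, or its typical orbits cross $R$ with positive frequency. In both cases the class $\omega=\xi+2C[R]$ is positive on its asymptotic cycle, and each $[S_i]$ is non negative.

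By the theorem of Schwartzman and Sullivan \cite{Sc,Su}, a class that is positive on all these asymptotic cycles is represented by a closed form that is positive on $v$. Such classes form a convex set, which lies in a single open fibred cone by (T2). This set contains $[S_i]+\varepsilon\omega$ for every $i$ and every $\varepsilon>0$.\cvd

\subsection{Proof of Theorem \ref{examples}}
Suppose that $B$ is taut and that $C(B)$ contains three of the classes, say $[S_1],[S_2],[S_3]$. By (T1) and Lemma \ref{unique}, $B$ carries a surface isotopic to $S_a$ for each $a\in\tau=\{1,2,3\}$.

Put $V=\Hy/\langle\gamma_\tau\rangle$, and let $\tilde\gamma$ be the closed lift of $\gamma_\tau$. Let $\tilde S_a$ be the component of the preimage of $S_a$ that contains $\tilde\gamma$. It is an open annulus that carries $\pi_1(V)$, so it separates $V$. Let $A_a$ be its closed positive side.

The group $\pi_1(X)$ injects in $\pi_1(M)$, and the universal cover of $X$ is a tree of pages and lines. So two lifts of $S_a$ and $S_{a'}$ through a line over $\gamma_\tau$, with $a\neq a'$, meet only along this line. Their stabilizers act cocompactly on them, and intersect in $\langle\gamma_\tau\rangle$. It follows that the annuli $\tilde S_a$ meet pairwise only along $\tilde\gamma$. It also follows that, for every $r$, the set $K_r$ of points within distance $r$ of two of them is compact.

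Every component of $\tilde S_a\setminus\tilde\gamma$, and of the complement of the three annuli, is adjacent to $\tilde\gamma$. So its position with respect to the $A_a$ can be read in $\Delta$. Since the three normals add up to zero, the triple $(A_1,A_2,A_3)$ is balanced on $V\setminus\tilde\gamma$. Moreover, each point of $\tilde S_a\setminus\tilde\gamma$ lies in exactly one of the other two sets, and the index along a small meridian of $\tilde\gamma$ is $\pm1$.

Lift to $V$ the three isotopies that take the $S_a$ to carried surfaces. We get closed sets $A_a(s)$, $s\in[0,1]$, with $A_a(0)=A_a$ and $A_a(1)$ absorbing. The isotopies move points by less than some distance $r$.

We claim that the triple $(A_a(s))$ is balanced outside $K_r$ for all $s$. Let $p\notin K_r$. The $r$-ball about $p$ misses two of the annuli, say $\tilde S_2$ and $\tilde S_3$. So whether $p$ belongs to $A_2(s)$ or $A_3(s)$ does not depend on $s$. If it belongs to exactly one of them, the triple is balanced at $p$. Otherwise the ball also misses $\tilde S_1$, and nothing changes at $p$ during the isotopy. This proves the claim.

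Take a meridian disk of the open solid torus $V$ whose boundary $c$ lies outside $K_r$. The disk meets $\tilde\gamma$ algebraically once, so $c$ is homologous in $V\setminus\tilde\gamma$ to a small meridian of $\tilde\gamma$. Hence the index along $c$ is $\pm1$ for $s=0$, and by continuity also for $s=1$. This contradicts Proposition \ref{index}.

So $C(B)$ contains at most two of the classes $[S_i]$. If finitely many cones $C(B)$ contain all the fibre classes over $\sigma$, then their union is closed, and it contains every $[S_i]$ by Lemma \ref{face}. Hence there are at least $n/2$ of them.\cvd

\begin{thebibliography}{99}

\bibitem{A1} I. Agol, {\it Ideal triangulations of pseudo-Anosov mapping tori}, Contemp. Math. 560 (2011) 1--17.

\bibitem{A2} I. Agol, {\it The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013) 1045--1087.

\bibitem{BB} S. Baseilhac, R. Benedetti, {\it Non ambiguous structures on $3$-manifolds and quantum symmetry defects}, Quantum Topol. 8 (2017); arXiv:1506.01174.

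\bibitem{BW} N. Bergeron, D. Wise, {\it A boundary criterion for cubulation}, Amer. J. Math. 134 (2012) 843--859.

\bibitem{CB} A. Casson, S. Bleiler, {\it Automorphisms of surfaces after Nielsen and Thurston}, Cambridge Univ. Press (1988).

\bibitem{F1} D. Fried, {\it Fibrations over $S^1$ with pseudo-Anosov monodromy}, Ast\'erisque 66--67 (1979) 251--266.

\bibitem{F2} D. Fried, {\it The geometry of cross sections to flows}, Topology 21 (1982) 353--371.

\bibitem{Gi} R. Gitik, {\it Ping-pong on negatively curved groups}, J. Algebra 217 (1999) 65--72.

\bibitem{Ha} K. Hartshorn, {\it Heegaard splittings of Haken manifolds have bounded distance}, Pacific J. Math. 204 (2002) 61--75.

\bibitem{KM} J. Kahn, V. Markovic, {\it Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. 175 (2012) 1127--1190.

\bibitem{La} M. Landry, {\it Taut branched surfaces from veering triangulations}, Algebr. Geom. Topol. 18 (2018) 1089--1114.

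\bibitem{LMT} M. Landry, Y. Minsky, S. Taylor, {\it Transverse surfaces and pseudo-Anosov flows}, preprint (2024).

\bibitem{Liu} Y. Liu, {\it Virtual homological spectral radius of surface automorphisms}, J. Amer. Math. Soc. 33 (2020) 1167--1227.

\bibitem{MM} H. Masur, Y. Minsky, {\it Geometry of the complex of curves I: hyperbolicity}, Invent. Math. 138 (1999) 103--149.

\bibitem{Mo} L. Mosher, {\it Surfaces and branched surfaces transverse to pseudo-Anosov flows on $3$-manifolds}, J. Differential Geom. 34 (1991) 1--36.

\bibitem{Oe} U. Oertel, {\it Homology branched surfaces: Thurston's norm on $H_2(M^3)$}, London Math. Soc. Lecture Note Ser. 112 (1986) 253--272.

\bibitem{Sc} S. Schwartzman, {\it Asymptotic cycles}, Ann. of Math. 66 (1957) 270--284.

\bibitem{SB} B. Sterba-Boatwright, {\it Thurston norm and taut branched surfaces}, Proc. Amer. Math. Soc. 102 (1988) 1052--1056.

\bibitem{Su} D. Sullivan, {\it Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. 36 (1976) 225--255.

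\bibitem{Th1} W. Thurston, {\it A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. 339 (1986) 99--130.

\bibitem{Th2} W. Thurston, {\it On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988) 417--431.

\bibitem{Wa} F. Waldhausen, {\it On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. 87 (1968) 56--88.

\end{thebibliography}

\end{document}
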